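\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
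\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\Fs}{\mathbb{F}_{*}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\xint}{\mathrm{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dop}{\Delta^{\op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Algd}{\mathrm{Algd}}
\newcommand{\Algdc}{\mathrm{Algd}^{\mathrm{c}}}
\newcommand{\ALGD}{\mathbf{Algd}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Ed}{\mathrm{Ed}}
\newcommand{\Vx}{\mathrm{Vx}}
\newcommand{\Un}{{\textstyle\int}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\intto}{\rightarrowtail}
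\newcommand{\actto}{\rightsquigarrow}
\DeclareMathOperator*{\colim}{colim}

\title{Iterated Enrichment and Completion for Algebraic Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that algebroids for a wreath product $\cO\wr\cP$ of enrichable patterns are $\cO$-algebroids enriched in $\cP$-algebroids, with no further assumption on the patterns or on the enriching $\infty$-category. This extends Chu and Haugseng's description of algebroids in spaces, and yields the comparisons they expected between three definitions of enriched $(\infty,n)$-categories. We also prove a single Rezk completion theorem that applies to enriched $\infty$-categories, $\infty$-operads and $\infty$-properads, and to their cyclic, modular and wheeled variants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic pattern \cite{patterns} records the shapes in which the operations of a homotopy-coherent structure can be composed, and how these shapes break up into elementary pieces. In \cite{CH}, Chu and Haugseng single out the \emph{enrichable} patterns $\cO$. To each $\cO$-monoidal $\infty$-category $\cV$ they attach an $\infty$-category $\Algd_{\cO}(\cV)$ of \emph{algebroids}, the $\cV$-enriched counterparts of Segal $\cO$-spaces. Their basic comparison theorem \cite[Theorem 2.3.1]{CH} is an equivalence
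\begin{equation}\label{eq:CH}
\Algd_{\cO}(\cS)\simeq\Seg_{\cO}(\cS).
\end{equation}

Two questions are left open there. First, in \cite[\S 3.5]{CH} enriched $(\infty,n)$-categories are defined as algebroids for the iterated wreath product $\Theta_n^{\op}$. The authors expect these to form a full subcategory of the $\Delta^{n,\op}$-algebroids, and to agree with the inductive definition of Gepner and Haugseng \cite{GH}. Second, they do not invert the fully faithful and essentially surjective morphisms, and expect that this has to be done separately for each pattern. Our aim is to extend \eqref{eq:CH} to a theorem on iterated enrichment, which settles the first question, and to give a uniform treatment of the second.

The general theory is developed in \S\ref{sec:general}, where we prove the following:
\begin{itemize}
\item For all enrichable patterns $\cO,\cP$ and every $\cO\wr\cP$-monoidal $\infty$-category $\cV$ there is an equivalence
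\[
\Algd_{\cO}(\Algd_{\cP}(\cV))\simeq\Algd_{\cO\wr\cP}(\cV)
\]
(Theorem~\ref{thm:wreath}). The patterns need not be extendable, and $\cV$ need not have any limits or colimits. As a special case we get $\Algd_{\cO}(\Seg_{\cR}(\cS))\simeq\Seg_{\cO\wr\cR}(\cS)$ for every algebraic pattern $\cR$. When $\cR$ is a point, this is \eqref{eq:CH}.
\item The $\cO\wr\cP$-algebroids are the $\cO\times\cP$-algebroids that satisfy a constancy condition, provided $\cP$ and its elementary slices are weakly contractible. Both hypotheses are necessary already for $\cO=\Dop$ (Theorem~\ref{thm:product}).
\item If the edges of the shapes in $\cO$ can be subdivided, in the sense of Definition~\ref{def:sd}, then for every locally small $\cV$ the complete algebroids are the localization of $\Algd_{\cO}(\cV)$ at the fully faithful and essentially surjective morphisms (Theorem~\ref{thm:completion}). The completion is given by an explicit colimit, and it can be iterated along wreath products (Corollary~\ref{cor:itercompl}).
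\end{itemize}
We apply these results in \S\ref{sec:ex}:
\begin{itemize}
\item In \S\ref{subsec:graphs} we check the subdivision axioms for categories of graphs. This gives completion theorems for enriched modular $\infty$-operads, cyclic $\infty$-operads and wheeled $\infty$-properads.
\item In \S\ref{subsec:theta} we deduce both of the expected descriptions of $\Theta_n^{\op}$-algebroids, for all $n$ and all $E_n$-monoidal $\cV$.
\end{itemize}

For enrichment in spaces, the comparisons between $\Theta_n$-spaces \cite{Berger,RezkTheta}, $n$-fold Segal spaces and iterated enrichment are due to Barwick and Schommer-Pries \cite{BSP}, Bergner and Rezk \cite{BR}, and Haugseng \cite{rect,thetan}. Our proof of Theorem~\ref{thm:wreath} combines the passage to fibres used in \cite[\S 2.3]{CH} with a version for patterns of Lurie's \cite[Theorem 2.4.3.18]{HA}.

Completion theorems go back to Rezk \cite{Rezk} and, for operads, to Cisinski and Moerdijk \cite{CM}. Enriched versions are known for $\infty$-categories \cite{GH}, for $\infty$-operads \cite{enropd}, and for $\infty$-properads and $\infty$-dioperads \cite{ChuHackney}. Without enrichment, complete cyclic $\infty$-operads are studied by Doherty and Hackney \cite{DH}, and a completion statement for modular $\infty$-operads appears in Steinebrunner's notes \cite[\S 3.3]{St}. To our knowledge the general theorem and the enriched cyclic, modular and wheeled cases are new.

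Some hypothesis on the pattern is needed for completion (Warning~\ref{warn}). We do not claim that ours is necessary, and it does not cover the pattern $\Delta^{n,\op}$ for $n\geq 2$.

\section{General theory}\label{sec:general}

\subsection{Review of enrichable patterns and wreath products}

We first collect the definitions we need from \cite{patterns,freealg,CH}. We write $\cS$ for the $\infty$-category of small spaces, $\Cat$ for that of large $\infty$-categories, and $\Un F\to\cB$ for the cocartesian fibration of a functor $F\colon\cB\to\Cat$. A map of spaces is \emph{surjective} if it is so on $\pi_0$.

\begin{definition}
An \emph{algebraic pattern} is a small $\infty$-category $\cO$ with a factorization system of \emph{inert} maps ($\intto$) followed by \emph{active} maps ($\actto$), and a full subcategory $\cO^{\el}\subseteq\cO^{\xint}$ of \emph{elementary} objects. Write $\cO^{\el}_{O/}$ for the $\infty$-category of inert maps from $O$ to elementary objects. A functor $F$ on $\cO$ is \emph{Segal} if $F(O)\to\lim_{\cO^{\el}_{O/}}F$ is an equivalence for all $O$. A morphism of patterns is \emph{iso-Segal} if it induces equivalences on these slices.
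\end{definition}

\begin{observation}\label{obs:more}
The Segal condition says that $F|_{\cO^{\xint}}$ is right Kan extended from $\cO^{\el}$. By transitivity of Kan extensions, a Segal functor remains Segal if more objects are declared elementary.
\end{observation}

\begin{definition}
An \emph{enrichable pattern} is a pattern $\cO$ with a functor $|{-}|\colon\cO\to\Fs$ to finite pointed sets, which preserves inert and active maps and sends elementary objects to $\ang0$ or $\ang1$, subject to the following condition. Let $\cO^{\flat}$ be the pattern that retains only the elementary objects over $\ang1$. Then $\cO^{\flat}$ must be \emph{cartesian}: if $|O|=\ang n$, the functor from $\cO^{\flat,\el}_{O/}$ to the set of inert maps $\ang n\intto\ang1$ is an equivalence. We call its objects $O\intto O_i$ the \emph{vertices} of $O$.

Segal $\cO^{\flat}$-objects are called \emph{$\cO$-monoids}. An \emph{$\cO$-monoidal $\infty$-category} is an $\cO$-monoid $\cV$ in $\Cat$, and we put $\cV^{\otimes}=\Un\cV$.
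\end{definition}

\begin{definition}
Let $i\colon\cO_0\hookrightarrow\cO$ be the fibre over $\ang0$, with its induced pattern structure. For $X\in\Seg_{\cO_0}(\cS)$ put $\cO_X=\Un i_*X$, where $i_*$ is right Kan extension. This is an enrichable pattern, with the structure lifted from $\cO$. Let $\Alg_{\cO_X}(\cV)$ be the $\infty$-category of functors $\cO_X\to\cV^{\otimes}$ over $\cO$ that send inert maps to cocartesian maps. The $\infty$-category of \emph{algebroids} is the source of the cartesian fibration
\[
\Algd_{\cO}(\cV)\to\Seg_{\cO_0}(\cS)
\]
for the functor $X\mapsto\Alg_{\cO_X}(\cV)$.
\end{definition}

It is useful to describe the functors $i_*X$ by a Segal condition of their own. Let $\cO^{\circ}$ be the pattern obtained from $\cO$ by retaining only the elementary objects over $\ang0$.

\begin{lemma}\label{lem:circ}
The functor $i_*$ restricts to an equivalence $\Seg_{\cO_0}(\cS)\simeq\Seg_{\cO^{\circ}}(\cS)$.
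\end{lemma}
\begin{proof}
An active map with target in $\cO_0$ has its source in $\cO_0$. The inert maps therefore form a coreflective, hence coinitial, subcategory of $\cO_0\times_{\cO}\cO_{O/}$. If $X$ is Segal, its restriction to this subcategory is right Kan extended from $\cO^{\circ,\el}_{O/}$. Thus $(i_*X)(O)\simeq\lim_{\cO^{\circ,\el}_{O/}}X$.

Consequently, if $Y\colon\cO\to\cS$ has Segal restriction to $\cO_0$, then the unit $Y\to i_*i^*Y$ is the Segal map for $\cO^{\circ}$. Every Segal $\cO^{\circ}$-space has Segal restriction to $\cO_0$, and $i_*$ is fully faithful, so the claim follows.
\end{proof}

\begin{definition}
For an $\infty$-category $\cK$, let $\cK^{\amalg}\to\Fs$ be as in \cite[Construction 2.4.3.1]{HA}. Its objects are finite lists in $\cK$, and the space of maps $(k_i)\to(k'_j)$ over $\phi$ is $\prod_{\phi(i)\neq0}\Map(k_i,k'_{\phi(i)})$. The \emph{wreath product} is $\cO\wr\cK=\cO\times_{\Fs}\cK^{\amalg}$. Its objects are written $O(k_1,\dots,k_n)$, and there is a diagonal functor
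\[
\delta\colon\cO\times\cK\to\cO\wr\cK,\qquad(O,k)\mapsto O(k,\dots,k).
\]
For a pattern $\cP$, the inert and active maps of $\cO\wr\cP$ are defined componentwise. The elementary objects are $E()$ with $E\in\cO_0^{\el}$, and $E(E')$ with $E\in\cO^{\flat,\el}$ and $E'\in\cP^{\el}$.

If $\cP$ is enrichable, then so are $\cO\wr\cP$ and the product pattern $\cO\times\cP$, via $|O(P_1,\dots,P_n)|=\bigvee_i|P_i|$ and $|(O,P)|=|O|\wedge|P|$; see \cite[\S\S 3.4--3.5]{CH}.
\end{definition}

\subsection{Monoids for wreath products}

In this section we compare monoids for $\cO\wr\cP$ and $\cO\times\cP$. For $\infty$-operads, the corresponding result is \cite[Theorem 2.4.3.18]{HA}.

\begin{definition}
Let $\cQ$ be a cartesian pattern, $\cK$ a small $\infty$-category, and $\cC$ an $\infty$-category with finite products. A functor $F\colon\cQ\wr\cK\to\cC$ is \emph{multiplicative} if all the maps
\[
F(Q(k_1,\dots,k_n))\to\prod_iF(Q_i(k_i))
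\]
are equivalences. A functor $\cQ\times\cK\to\cC$ is \emph{multiplicative} if it is a $\cQ$-monoid in $\Fun(\cK,\cC)$.
\end{definition}

\begin{proposition}\label{prop:diag}
Restriction along $\delta$ is an equivalence from multiplicative functors $\cQ\wr\cK\to\cC$ to multiplicative functors $\cQ\times\cK\to\cC$.
\end{proposition}
\begin{proof}
Let $G\colon\cQ\times\cK\to\cC$ be multiplicative. We compute its right Kan extension at $W=Q(k_1,\dots,k_n)$, which is the limit of $G$ over $\cJ=(\cQ\times\cK)_{W/}$. The projection $\cJ\to\cQ_{Q/}\times\cK$ is a left fibration, whose fibre at $(\phi\colon Q\to Q',k)$ is
\[
\prod_{|\phi|(i)\neq0}\Map(k_i,k).
\]
Let $\cJ^{\xint}\subseteq\cJ$ be the full subcategory where $\phi$ is inert, and $\cJ^{\el}\subseteq\cJ^{\xint}$ the one where in addition $Q'$ is elementary.

Taking the inert part of $\phi$ coreflects $\cQ_{Q/}$ onto $\cQ^{\xint}_{Q/}$. The counits are active, so they induce equivalences on the displayed fibres. The coreflection therefore lifts to $\cJ$, and $\cJ^{\xint}$ is coinitial in $\cJ$.

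For $x\in\cJ^{\xint}$ over $(Q\intto Q',k)$ we have $\cJ^{\el}_{x/}\simeq\cQ^{\el}_{Q'/}\times\cK_{k/}$. The limit of $G$ over this is $\prod_jG(Q'_j,k)\simeq G(Q',k)$. Hence $G|_{\cJ^{\xint}}$ is right Kan extended from $\cJ^{\el}$. Since $\cJ^{\el}\simeq\coprod_i\cK_{k_i/}$, we conclude that $\delta_*G$ exists, and that the maps $W\to\delta(Q_i,k_i)$ induce an equivalence
\[
(\delta_*G)(W)\simeq\prod_iG(Q_i,k_i).
\]
Thus $\delta_*G$ is multiplicative and the counit $\delta^*\delta_*G\to G$ is an equivalence. Finally, $\delta^*$ is conservative on multiplicative functors, because each $Q_i(k_i)$ lies in the image of $\delta$. So the unit is an equivalence too.
\end{proof}

\begin{corollary}\label{cor:mon}
For enrichable patterns $\cO$ and $\cP$ we have
\[
\Mon_{\cO\wr\cP}(\cC)\simeq\Mon_{\cO\times\cP}(\cC)\simeq\Mon_{\cO}(\Mon_{\cP}(\cC)).
\]
\end{corollary}
\begin{proof}
A functor on $\cO\wr\cP$ or on $\cO\times\cP$ is a monoid exactly when it is multiplicative and its restriction to $\{E\}\times\cP$ is a $\cP$-monoid for every $E\in\cO^{\flat,\el}$.
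\end{proof}

We use the same symbol for an $\cO\wr\cP$-monoidal $\infty$-category and for its images under these equivalences.

\subsection{Tensor products of algebroids}

Our next goal is to make $\Algd_{\cP}(\cV)$ an $\cO$-monoidal $\infty$-category and to describe algebras in it. We do this by viewing algebroids as functors to a single $\infty$-category $\Fam$, which does not depend on the pattern.

We will use the following form of \cite[Proposition 7.3]{GHN}. Given $F\colon\cT\to\Cat$ and an $\infty$-category $\cD$, consider the cartesian fibration for $\Fun(F(-),\cD)$. Its sections over any $\cK\to\cT$ are naturally the same as functors
\begin{equation}\label{eq:GHN}
\cK\times_{\cT}\Un F\to\cD.
\end{equation}
Since unstraightening preserves pullbacks, the same holds for functors over a fixed base.

\begin{definition}
For a small $\infty$-category $\cB$, let $\Fam_{\cB}\to\Fun(\cB,\cS)\times\Fun(\cB,\Cat)$ be the unstraightening of
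\[
(Y,\cV)\mapsto\Fun_{/\cB}(\Un Y,\Un\cV),
\]
cartesian in $Y$ and cocartesian in $\cV$. The order of the two unstraightenings does not matter, by \cite{HHLN}.

When $\cB$ is a point we write $\Fam$. An object of $\Fam$ is a functor $a\colon S\to\cC$ from a space to an $\infty$-category. A morphism to $a'\colon S'\to\cC'$ consists of maps $u\colon S\to S'$ and $g\colon\cC\to\cC'$ and a transformation $\alpha\colon ga\to a'u$. We call it \emph{strict} if $\alpha$ is invertible.
\end{definition}

\begin{observation}\label{obs:prod}
The fibre of $\Map_{\Fam}(a,a')$ over $(u,g)$ is $\Map(ga,a'u)$. Hence $\Fam$ has finite products. A finite family of maps with common source is a product cone exactly when its members are strict and its images in $\cS$ and $\Cat$ are product cones.
\end{observation}

\begin{lemma}\label{lem:fam}
Naturally in $\cK$, a functor $\cK\to\Fam_{\cB}$ is the same as a triple consisting of $Y\colon\cK\times\cB\to\cS$, $\cV\colon\cK\times\cB\to\Cat$, and a functor $A\colon\Un Y\to\Un\cV$ over $\cK\times\cB$. In particular, $\Fam_{\cB}\simeq\Fun(\cB,\Fam)$.
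\end{lemma}
\begin{proof}
Put $\cT=\Fun(\cB,\Cat)$, and let $\cE\to\cT\times\cB$ be the cocartesian fibration of the evaluation functor. As a cocartesian fibration over $\cT$, it classifies $\cV\mapsto\Un\cV$. By \cite[Proposition 2.6.1]{CH}, unstraightening in $\cV$ gives the functor
\[
Y\mapsto\Fun(\Un Y,\cE)\times_{\Fun(\int Y,\,\cT\times\cB)}\cT.
\]
Now unstraighten in $Y$ and apply \eqref{eq:GHN}. A section over $Y\colon\cK\to\Fun(\cB,\cS)$ is a functor $\cV\colon\cK\to\cT$ together with a lift of $\Un Y\to\cK\times\cB\to\cT\times\cB$ to $\cE$. This is the first claim. Applying it also with a point in place of $\cB$ and $\cK\times\cB$ in place of $\cK$, we see that $\Fam_{\cB}$ and $\Fun(\cB,\Fam)$ represent the same functor.
\end{proof}

We write functors to $\Fam$ as triples $(Y,\cV,A)$. Such a functor sends a morphism $\phi$ to a strict map exactly when $A$ sends all morphisms over $\phi$ to cocartesian ones.

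\begin{definition}
For an enrichable pattern $\cP$, let $\ALGD_{\cP}\subseteq\Fun(\cP,\Fam)$ be the full subcategory of those $(Y,\cV,A)$ such that $Y$ is a Segal $\cP^{\circ}$-space, $\cV$ is a $\cP$-monoid, and inert maps go to strict maps. As $\cV$ is a monoid, it suffices to check the last condition on vertices.
\end{definition}

By Lemmas~\ref{lem:circ} and~\ref{lem:fam}, the projection $p\colon\ALGD_{\cP}\to\Mon_{\cP}(\Cat)$ is the cocartesian fibration for $\cV\mapsto\Algd_{\cP}(\cV)$. A morphism is $p$-cocartesian when it is objectwise strict and an equivalence on $Y$. By Observation~\ref{obs:prod}, $\ALGD_{\cP}$ is closed under finite products, $p$ preserves them, and products of $p$-cocartesian maps are $p$-cocartesian.

\begin{construction}\label{con:tensor}
The induced functor $p^{\times}\colon\ALGD_{\cP}^{\times}\to\Mon_{\cP}(\Cat)^{\times}$ of cartesian symmetric monoidal $\infty$-categories is a cocartesian fibration. Indeed, $p$-cocartesian maps out of products provide locally cocartesian lifts, and these are closed under composition by the preceding paragraph.

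For a cartesian pattern $\cQ$, the $\cQ$-algebras in a cartesian symmetric monoidal $\infty$-category are naturally equivalent to $\cQ$-monoids \cite[Proposition 5.1]{freealg}. By Corollary~\ref{cor:mon}, an $\cO\wr\cP$-monoidal $\infty$-category $\cV$ thus gives an algebra $\cO\to\Mon_{\cP}(\Cat)^{\times}$. Pulling back $p^{\times}$ along it defines an $\cO$-monoidal $\infty$-category, which we denote by $\Algd_{\cP}(\cV)$.
\end{construction}

Its value at $E\in\cO^{\flat,\el}$ is $\Algd_{\cP}(\cV(E,-))$. The tensor product along $O\actto E$ takes the product of the underlying Segal $\cP_0$-spaces and tensors the values in $\cV$. For $\cP=\Dop$, this is the construction of the tensor product of enriched $\infty$-categories from the external product in \cite{GH}.

\begin{observation}\label{obs:alg}
Applying \cite[Proposition 5.1]{freealg} again, we get an equivalence
\[
\Alg_{\cO_X}(\Algd_{\cP}(\cV))\simeq\Mon_{\cO_X}(\ALGD_{\cP})\times_{\Mon_{\cO_X}(\Mon_{\cP}(\Cat))}\{\cV\},
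\]
natural in $X$. The right side consists of the multiplicative lifts $\cO_X\times\cP\to\Fam$ of $\cV$ whose restriction to $\{E\}\times\cP$ lies in $\ALGD_{\cP}$ for all $E\in\cO_X^{\flat,\el}$.
\end{observation}

\subsection{Enrichment in algebroids}

In this section we fix enrichable patterns $\cO$ and $\cP$ and an $\cO\wr\cP$-monoidal $\infty$-category $\cV$. We will prove the following two results together.

\begin{theorem}\label{thm:wreath}
There is a canonical equivalence
\[
\Algd_{\cO}(\Algd_{\cP}(\cV))\simeq\Algd_{\cO\wr\cP}(\cV)
\]
over $\Seg_{\cO_0}(\cS)$.
\end{theorem}

\begin{theorem}\label{thm:product}
Suppose that $\cP$ and all the slices $\cP^{\el}_{P/}$ are weakly contractible. Then restriction of $\Fam$-valued functors along $\delta$ gives a fully faithful functor
\[
\delta^*\colon\Algd_{\cO\wr\cP}(\cV)\to\Algd_{\cO\times\cP}(\cV).
\]
Its image consists of the algebroids whose underlying Segal space is constant on $\{O\}\times\cP$ for each $O\in\cO_0$.

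Conversely, if restriction gives such a fully faithful functor for $\cO=\Dop$ and $\cV=*$, then $\cP$ and all $\cP^{\el}_{P/}$ are weakly contractible.
\end{theorem}

\begin{notation}\label{not:B}
Let $\cB$ be $\cO\wr\cP$ or $\cO\times\cP$, with projection $\pi\colon\cB\to\cO$. In both cases we write objects as $O(P_1,\dots,P_n)$, where $P_i=P$ for the object $(O,P)$ of the product. Put $\cB_X=\cO_X\times_{\cO}\cB$, which is $\cO_X\wr\cP$ or $\cO_X\times\cP$.

Let $j\colon\cB'\hookrightarrow\cB$ be the preimage of $\cO_0$, which is $\cO_0$ or $\cO_0\times\cP$. For $W$ over $O$, the comma $\infty$-category $\cB'_{W/}$ is $(\cO_0)_{O/}$ or $(\cO_0)_{O/}\times\cP_{P/}$. Therefore
\begin{equation}\label{eq:BC}
j_*\pi^*X\simeq\pi^*i_*X.
\end{equation}
For $Y\colon\cB\to\cS$, a map $j^*Y\to\pi^*X$ is thus the same as a map $Y\to\pi^*i_*X$. We write $\widetilde Y\colon\cB_X\to\cS$ for the functor given by the fibres of the latter. The map $j^*Y\to\pi^*X$ is an equivalence exactly when $\widetilde Y$ has contractible values over $\cO_0$.
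\end{notation}

In the next two propositions we assume, in the product case only, that the slices $\cP^{\el}_{P/}$ are weakly contractible.

\begin{proposition}\label{prop:fibres}
Let $X\in\Seg_{\cO_0}(\cS)$, and let $Y\colon\cB\to\cS$ be equipped with an equivalence $j^*Y\simeq\pi^*X$. Then $Y$ is a Segal $\cB^{\circ}$-space if and only if $\widetilde Y$ is multiplicative and $\widetilde Y(E(-))$ is a Segal $\cP^{\circ}$-space for all $E\in\cO_X^{\flat,\el}$.
\end{proposition}
\begin{proof}
Fix $W=O(P_1,\dots,P_n)$ and put $\cD=\cB^{\circ,\el}_{W/}$. Let $\cD_0$ be the full subcategory of maps with target in $\cB'$, and $\cD_1$ the full subcategory on the remaining objects. Then
\[
\cD_0\simeq\begin{cases}\cO^{\circ,\el}_{O/}&\text{if }\cB=\cO\wr\cP,\\ \cO^{\circ,\el}_{O/}\times\cP^{\el}_{P/}&\text{if }\cB=\cO\times\cP,\end{cases}
\qquad\quad
\cD_1\simeq\coprod_{i=1}^n\cP^{\circ,\el}_{P_i/}.
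\]
There are no morphisms from $\cD_0$ to $\cD_1$, as there is no inert map $\ang0\to\ang1$.

Put $Z=\pi^*i_*X$. Lemma~\ref{lem:circ}, together with our assumption in the product case, gives $Z(W)\simeq\lim_{\cD_0}Z$ for all $W$. By Observation~\ref{obs:more} we also have $Z(W)\simeq\lim_{\cD}Z$. The Segal map of $Y$ at $W$ lies over this equivalence, so we can test it on the fibre over each $x\in Z(W)$. There it is the map
\[
\widetilde Y(W,x)\to\lim_{(\alpha\colon W\intto W')\in\cD}\widetilde Y(W',\alpha_!x).
\]
The diagram on the right is contractible on $\cD_0$, so it is right Kan extended from $\cD_1$. It follows that $Y$ is Segal exactly when
\[
\widetilde Y(Q(P_1,\dots,P_n))\to\prod_i\lim_{E'\in\cP^{\circ,\el}_{P_i/}}\widetilde Y(Q_i(E'))
\]
is an equivalence for all objects $Q(P_1,\dots,P_n)$ of $\cB_X$. For $Q\in\cO_X^{\flat,\el}$ this is the Segal condition for $\widetilde Y(Q(-))$. Given that case, the general one is multiplicativity.
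\end{proof}

\begin{proposition}\label{prop:key}
There is an equivalence
\[
\Algd_{\cO}(\Algd_{\cP}(\cV))\simeq\Algd_{\cB}(\cV)\times_{\Fun(\cB',\cS)}\Seg_{\cO_0}(\cS),
\]
where the pullback is formed along $(Y,\cV,A)\mapsto j^*Y$ and $X\mapsto\pi^*X$. The equivalences for the two choices of $\cB$ are related by restriction along $\delta$.
\end{proposition}
\begin{proof}
Let $\cA\to\Seg_{\cO_0}(\cS)$ be the cartesian fibration for $X\mapsto\Fun_{/\Cat}(\cB_X,\Fam)$, where $\cB_X$ maps to $\Cat$ by $\cV$. We first describe the functor represented by $\cA$.

By \eqref{eq:GHN}, a functor $\cK\to\cA$ consists of $X\colon\cK\to\Seg_{\cO_0}(\cS)$ and a lift of $\cV$ to a functor $\Un Z\to\Fam$, where $Z=\pi^*i_*X\colon\cK\times\cB\to\cS$. By Lemma~\ref{lem:fam}, such a lift is a left fibration over $\Un Z$ together with a functor over $\cB$ from its source to $\cV^{\otimes}$. A left fibration over $\Un Z$ is the same as a functor $Y\colon\cK\times\cB\to\cS$ with a map to $Z$, and its source is then $\Un Y$. By \eqref{eq:BC}, a map $Y\to Z$ is the same as a map $j^*Y\to\pi^*X$.

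These identifications are natural in $\cK$. Hence $\cA$ is the comma $\infty$-category of triples
\[
\bigl(F=(Y,\cV,A)\colon\cB\to\Fam,\quad X\in\Seg_{\cO_0}(\cS),\quad\epsilon\colon j^*Y\to\pi^*X\bigr).
\]
The functor $\cB_X\to\Fam$ corresponding to such a triple is $\widetilde F=(\widetilde Y,\cV,A)$.

Let $\cA'\subseteq\cA$ be the full subcategory where $\widetilde F$ is multiplicative and $\widetilde F(E(-))$ lies in $\ALGD_{\cP}$ for all $E\in\cO_X^{\flat,\el}$. It is stable under cartesian transport. In the product case, Observation~\ref{obs:alg} identifies $\cA'$ with $\Algd_{\cO}(\Algd_{\cP}(\cV))$. In the wreath case the same is true after restricting along $\delta$, by Proposition~\ref{prop:diag} for $\cQ=\cO_X^{\flat}$, applied to both $\cC=\Fam$ and $\cC=\Cat$. This step uses no contractibility assumption.

It remains to describe $\cA'$ in terms of triples. By Observation~\ref{obs:prod}, a triple lies in $\cA'$ exactly when:
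\begin{enumerate}[(a)]
\item $\widetilde Y$ is multiplicative and each $\widetilde Y(E(-))$ is a Segal $\cP^{\circ}$-space;
\item $F$ is strict on the maps $O(P_1,\dots,P_n)\intto O_i(P_i)$, and on the maps $E(P)\intto E(P')$ with $E\in\cO^{\flat,\el}$ induced by inert maps of $\cP$.
\end{enumerate}
A multiplicative $\widetilde Y$ is contractible over $\cO_0$. By Proposition~\ref{prop:fibres}, condition (a) thus says that $\epsilon$ is an equivalence and $Y$ is a Segal $\cB^{\circ}$-space. The maps in (b) are inert, and every vertex in $\cB$ is a composite of one map of each kind. So (b) says that $F$ is strict on all inert maps. Hence $\cA'$ consists of the triples where $F$ is an algebroid and $\epsilon$ is an equivalence, which is the stated pullback.

Finally, restricting $\widetilde F$ along $\delta$ corresponds to restricting $F$ along $\delta$ and keeping $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
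For $\cB=\cO\wr\cP$ we have $\cB'=\cO_0$, and a Segal $\cB^{\circ}$-space restricts to a Segal $\cO_0$-space. The pullback in Proposition~\ref{prop:key} is therefore $\Algd_{\cB}(\cV)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
As $\cP$ is weakly contractible, the functor
\[
\pi^*\colon\Fun(\cO_0,\cS)\to\Fun(\cO_0\times\cP,\cS)
\]
is fully faithful, with image the functors that are constant on each $\{O\}\times\cP$. If $\pi^*X$ is Segal then so is $X$, since $\cP$ is nonempty and its elementary slices are weakly contractible. For $\cB=\cO\times\cP$, the pullback in Proposition~\ref{prop:key} is thus the full subcategory in the statement. Comparing with the wreath case gives the first claim.

For the converse take $\cO=\Dop$ and $\cV=*$, so that $\cB$-algebroids are Segal $\cB^{\circ}$-spaces. For every space $X$, the functor $Y_X=\pi^*i_*X$ is an algebroid for $\Dop\wr\cP$ by Proposition~\ref{prop:fibres}. The Segal map of $\delta^*Y_X$ at $([0],P)$ is the diagonal $X\to\Fun(\cP^{\el}_{P/},X)$. If this is an equivalence for all $X$, then $\cP^{\el}_{P/}$ is weakly contractible. By \eqref{eq:BC}, the map $\Map(Y_*,Y_X)\to\Map(\delta^*Y_*,\delta^*Y_X)$ is the diagonal $X\to\Fun(\cP,X)$. So full faithfulness forces $\cP$ to be weakly contractible.
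\end{proof}

\begin{corollary}
For any algebraic pattern $\cR$, give $\Seg_{\cR}(\cS)$ the cartesian monoidal structure. Then $\Algd_{\cO}(\Seg_{\cR}(\cS))\simeq\Seg_{\cO\wr\cR}(\cS)$.
\end{corollary}
\begin{proof}
The constant functor at $\ang0$ makes $\cR$ enrichable. Then $\Mon_{\cR}(\Cat)\simeq*$ and $\ALGD_{\cR}\simeq\Seg_{\cR}(\cS)$, and Construction~\ref{con:tensor} gives the cartesian structure. All of $\cO\wr\cR$ lies over $\ang0$, so its algebroids in $\cV=*$ are its Segal spaces. Now apply Theorem~\ref{thm:wreath}.
\end{proof}

\begin{observation}\label{obs:nat}
Let $g\colon\cP'\to\cP$ be a morphism of enrichable patterns such that restriction along $g$ takes $\ALGD_{\cP}$ to $\ALGD_{\cP'}$. This restriction preserves products and cocartesian maps, so it induces an $\cO$-monoidal functor $\Algd_{\cP}(\cV)\to\Algd_{\cP'}(\cV)$. In the proof of Proposition~\ref{prop:key}, composing with this functor restricts $\widetilde F$ along $\cO_X\wr g$. Under Theorem~\ref{thm:wreath} it therefore corresponds to restriction along $\cO\wr g$.
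\end{observation}

\subsection{Subdivisions and complete algebroids}

We now turn to completion. The only feature of graphs we will use is that a string of bivalent vertices can be inserted on each edge. In this section we axiomatize that operation and use it to define complete algebroids.

\begin{notation}
Let $\cO$ be an enrichable pattern. Assume that $\cO_0$ is an $\infty$-groupoid of elementary objects, and that $\Ed(G):=\cO_0\times_{\cO}\cO_{G/}$ is equivalent to a finite set for every $G\in\cO$. Its elements $e\colon G\intto\eta_e$ are the \emph{edges} of $G$. We write $\Vx(G)$ for the set of vertices $v\colon G\intto G_v$. Every $X\colon\cO_0\to\cS$ is then Segal, and
\[
(i_*X)(G)\simeq\prod_{e\in\Ed(G)}X(\eta_e).
\]
\end{notation}

\begin{definition}\label{def:sd}
A \emph{subdivision structure} on such a pattern is a full subcategory $\Sd\subseteq\Fun([1],\cO)$ of active maps, called \emph{subdivisions}, satisfying the axioms below. We write $s,t\colon\Sd\to\cO$ for source and target, and $\Sd_G$ for the fibre of $s$ at $G$. For $\sigma\in\Sd_G$ and $\phi\colon G\to H$, we let $\Lift(\sigma,\phi)$ be the fibre of $\Sd_{\sigma/}\to\cO_{G/}$ at $\phi$.
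\begin{enumerate}[(S1)]
\item Subdivisions include the equivalences and are closed under composition. If $G\actto G'$ is a subdivision and $G'\intto K$ is inert, then the active part of the composite is a subdivision.
\item For $\eta\in\cO_0$ there is an equivalence $\Sd_{\eta}\simeq\Dop$ under which $t\colon\Dop\to\cO$ is an iso-Segal morphism of patterns, and $t(\phi)$ is a subdivision exactly when $\phi$ is surjective. Here $[0]$ and $[1]$ are the elementary objects of $\Dop$.
\item Each $\Lift(\sigma,\phi)$ is weakly contractible. For an edge $e$, the $\infty$-category $\Lift(\sigma,e)$ has an initial object $\sigma\to\sigma_e$. The resulting functor $\Sd_G\to\prod_{e\in\Ed(G)}\Sd_{\eta_e}$ is an equivalence.
\item For a subdivision $\sigma\colon G\actto G'$, the maps $G'\to G'_e:=t(\sigma_e)$ are inert. Each vertex $v$ of $G$ factors uniquely as $v'\sigma$ with $v'\colon G'\intto G_v$ a vertex. These maps induce bijections
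\[
\coprod_e\Ed(G'_e)\cong\Ed(G'),\qquad\Vx(G)\amalg\coprod_e\Vx(G'_e)\cong\Vx(G').
\]
\item For $C\in\cO^{\flat,\el}$, one can choose an equivalence as in (S2) for each edge of $C$, with the following property. For every $\sigma\in\Sd_C$, the map $\sigma\to\id_C$ given by the vertex $(\id_C)'$ corresponds to the inclusion of $0$ in each factor of $\Sd_C\simeq\prod_e\Dop$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs:lift}
Let $\cE\to\cO$ be the cocartesian fibration of an $\cO$-monoidal $\infty$-category. Then $\cE$ is an enrichable pattern, whose inert maps are the cocartesian lifts of inert maps. The projection is iso-Segal, and $\cE_0\simeq\cO_0$ \cite[\S\S 2.1--2.2]{CH}.

A subdivision structure on $\cO$ induces one on $\cE$, consisting of the cocartesian lifts of subdivisions. Indeed, these form the pullback $\cE\times_{\cO}\Sd$ along $s$. The sets $\Ed$ and $\Vx$, the fibres $\Sd_G$ and the $\infty$-categories $\Lift$ are therefore unchanged. The maps that the axioms require to be inert, or to be subdivisions, are cocartesian by the cancellation property of cocartesian maps.
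\end{observation}

\begin{definition}
For a Segal $\cO$-space $A$ and $\eta\in\cO_0$, let $A_{\eta}$ be the restriction of $t^*A$ to $\Sd_{\eta}\simeq\Dop$. By (S2) this is a Segal space. We say that $A$ is \emph{complete} if every $A_{\eta}$ is complete in the sense of \cite{Rezk}.

A morphism $f$ is \emph{essentially surjective} if every $f_{\eta}$ is. It is \emph{fully faithful} if it is cartesian over $\Seg_{\cO_0}(\cS)$.
\end{definition}

To extend these notions to algebroids we use presheaves.

\begin{observation}\label{obs:yoneda}
Let $\cV$ be $\cO$-monoidal, and let $\cE\to\cO$ be the cocartesian fibration of $\cV(-)^{\op}$. Work in a larger universe in which $\cV$ is small, with $\infty$-category of spaces $\widehat{\cS}$. By \cite[Corollary 2.5.2]{CH}, algebroids in presheaves on $\cV$ with Day convolution are equivalent to $\Seg_{\cE}(\widehat{\cS})$, over $\Seg_{\cO_0}(\widehat{\cS})$.

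The Yoneda embedding is $\cO$-monoidal \cite[\S 6]{freealg}. So $\Algd_{\cO}(\cV)$ is the full subcategory of those Segal $\cE$-spaces $A$ for which $X=A|_{\cO_0}$ has small values and the presheaf $A(C,x)$ on $\cV(C)$ is representable, for all $(C,x)\in\cO_X^{\flat,\el}$.
\end{observation}

Through Observations~\ref{obs:lift} and~\ref{obs:yoneda}, the preceding definition applies to algebroids. Explicitly, let $I=t([1])$ in the notation of (S2). The Segal space $A_{\eta}$ has space of objects $X(\eta)$ and mapping spaces $\Map_{\cV(I)}(\mathbf 1,A(I,(x,y)))$, where the unit $\mathbf 1$ is induced by $\eta\actto I$. A morphism $f\colon A\to B$ is fully faithful when all the maps $A(C,x)\to B(C,fx)$ are equivalences. For $\cO=\Dop$ these are the notions of \cite{GH}. We write $\Algdc_{\cO}(\cV)$ for the full subcategory of complete algebroids.

\subsection{The completion functor}

Our goal in this section is the following result.

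\begin{theorem}\label{thm:completion}
Let $\cO$ have a subdivision structure, and let $\cV$ be an $\cO$-monoidal $\infty$-category with locally small values. Then the inclusion $\Algdc_{\cO}(\cV)\subseteq\Algd_{\cO}(\cV)$ has a left adjoint $L$. The unit $A\to LA$ is fully faithful and surjective on objects. A morphism is inverted by $L$ if and only if it is fully faithful and essentially surjective.
\end{theorem}

We first construct $L$ for Segal $\cO$-spaces. The idea is to insert a string of invertible unary operations on every edge, and then take the colimit over all such strings.

\begin{construction}
Let $A$ be a Segal $\cO$-space and put $X=A|_{\cO_0}$. Let $\iota A_{\eta}\subseteq A_{\eta}$ consist of the simplices whose one-dimensional faces are all invertible. This condition is invariant under both automorphisms of $\Delta$. It therefore defines a subfunctor $\iota A$ of $t^*A$ on $s^{-1}(\cO_0)$.

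Let $Z\colon\Sd\to\cS$ be the right Kan extension of $\iota A$. By (S3), $Z(\sigma)\simeq\prod_e\iota A(\sigma_e)$. Likewise, the right Kan extension of $t^*A|_{s^{-1}(\cO_0)}$ has value $\prod_eA(G'_e)$ at $\sigma\colon G\actto G'$. Taking the pullback, we get a subfunctor $A^{\sharp}\subseteq t^*A$ with
\[
A^{\sharp}(\sigma)=A(G')\times_{\prod_eA(G'_e)}Z(\sigma).
\]
We define $LA\colon\cO\to\cS$ to be the left Kan extension $s_!A^{\sharp}$. The restriction of $A^{\sharp}$ along the section $G\mapsto\id_G$ of $s$ is $A$. So the unit $A^{\sharp}\to s^*LA$ restricts to a map $\lambda_A\colon A\to LA$. All of this is natural in $A$.
\end{construction}

By \cite[Theorem 4.1.3.1]{HTT}, the weak contractibility in (S3) says that each inclusion $\Sd_G\to\Sd\times_{\cO}\cO_{/G}$ is cofinal. Hence
\begin{equation}\label{eq:L}
LA(G)\simeq\colim_{\sigma\in\Sd_G}A^{\sharp}(\sigma).
\end{equation}
In particular, $\overline X:=LA|_{\cO_0}$ is given by $\overline X(\eta)\simeq|\iota A_{\eta}|$, and each $X(\eta)\to\overline X(\eta)$ is surjective.

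Recall from \cite[\S 2.3]{CH}, or from Proposition~\ref{prop:fibres} with $\cP$ a point, that a functor $B\colon\cO\to\cS$ is Segal exactly when the fibres $\widetilde B$ of $B\to i_*i^*B$ form an $\cO_{i^*B}$-monoid.

\begin{proposition}\label{prop:equifib}
For every $G\in\cO$, the naturality squares of $A^{\sharp}\to Z$ at morphisms of $\Sd_G$ are cartesian.
\end{proposition}
\begin{proof}
Let $\Phi\colon\Un Z\to\cS$ be given by the fibres of $A^{\sharp}\to Z$. Say that $\Phi$ \emph{inverts} a morphism of $\Sd$ if it inverts all its lifts to $\Un Z$. We must show that $\Phi$ inverts the morphisms of $\Sd_G$.

Fix $\sigma\colon G\actto G'$. By (S4), the map $A(G')\to\prod_eA(G'_e)$ lies over $(i_*X)(G')$. As $\widetilde A$ is a monoid, on fibres it is the projection from a product indexed by $\Vx(G')$ to the factors indexed by $\coprod_e\Vx(G'_e)$. The morphisms $(v,v')\colon\sigma\to\id_{G_v}$ therefore induce an equivalence
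\begin{equation}\label{eq:Phi}
\Phi(\sigma,z)\simeq\prod_{v\in\Vx(G)}\Phi(\id_{G_v},z_v),
\end{equation}
where $z_v$ is the image of $z\in Z(\sigma)$.

Suppose first that $G=C$ lies in $\cO^{\flat,\el}$. By \eqref{eq:Phi} and (S5), $\Phi$ inverts the maps of $\prod_e\Dop$ that are the inclusion of $0$ in each factor. By two-out-of-three, it inverts all maps that preserve $0$ in each factor.

The restriction of $\Un Z$ to $\Sd_C$ is $\prod_e\Un\iota A_{\eta_e}$, so we may fix all coordinates but one and regard $\Phi$ as a functor on $\Un\iota A_{\eta}$. A $1$-simplex $g\colon x\to y$ of $\iota A_{\eta}$ gives a map
\[
g_*\colon\Phi(x)\xleftarrow{\ \sim\ }\Phi(g)\longrightarrow\Phi(y).
\]
Degenerate $1$-simplices give identities, and $2$-simplices give homotopies $(hg)_*\simeq h_*g_*$. Since $g$ is invertible, $g_*$ is an equivalence, and hence so is $\Phi(g)\to\Phi(y)$. Every map $[0]\to[k]$ is the inclusion of $1$ in $[1]$ followed by a map preserving $0$, and so it is inverted. By two-out-of-three, all maps are inverted.

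Now let $G$ be arbitrary. Every object of $\Sd_G\simeq\prod_e\Dop$ has a map to the initial object $\id_G$. By two-out-of-three it suffices to treat such a map $r\colon\sigma\to\id_G$, that is, a retraction $r\colon G'\to G$ of $\sigma$.

For each vertex $v$, factor $vr$ as $G'\intto K_v\actto G_v$. The composite $G\to K_v\actto G_v$ is the inert map $v$. By uniqueness of factorizations, the inert part of $G\to K_v$ is therefore $v$. Its active part $\tau_v\colon G_v\actto K_v$ is a subdivision by (S1). We obtain a commutative square in $\Sd$
\[
\begin{tikzcd}
\sigma\arrow[r]\arrow[d,"r"']&\tau_v\arrow[d,"r_v"]\\
\id_G\arrow[r,"v"]&\id_{G_v}
\end{tikzcd}
\]
with $r_v$ in $\Sd_{G_v}$. Fix $z\in Z(\sigma)$, apply $\Phi$, and take the product over $v$ in the right column.

The bottom map becomes an equivalence by \eqref{eq:Phi}, and the right map by the case already treated. The composite of $G'\intto K_v$ with the inert retraction of $\tau_v$ is $v'$, by the uniqueness in (S4). So the top map becomes an equivalence by \eqref{eq:Phi}, applied to $\sigma$ and to each $\tau_v$. Hence $\Phi$ inverts $r$.
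\end{proof}

\begin{corollary}\label{cor:ff}
The functor $LA$ is a Segal $\cO$-space, and $\lambda_A$ is fully faithful.
\end{corollary}
\begin{proof}
Since $\Ed(G)$ is finite, (S3) gives $\colim_{\Sd_G}Z\simeq\prod_e\overline X(\eta_e)$. Under this equivalence and \eqref{eq:L}, the colimit of $A^{\sharp}\to Z$ is the map $LA(G)\to\prod_eLA(\eta_e)$ induced by the edges of $G$. By Proposition~\ref{prop:equifib} and descent in $\cS$ \cite[Theorem 6.1.3.9]{HTT}, each component of $A^{\sharp}\to Z$ is pulled back from this colimit. At $\id_G$, this says that
\[
\begin{tikzcd}
A(G)\arrow[r,"\lambda_A"]\arrow[d]&LA(G)\arrow[d]\\
(i_*X)(G)\arrow[r]&(i_*\overline X)(G)
\end{tikzcd}
\]
is cartesian. The bottom map is surjective. Thus $\widetilde{LA}$ restricts to the monoid $\widetilde A$ along the essentially surjective functor $\cO_X\to\cO_{\overline X}$, and so it is itself a monoid. Hence $LA$ is Segal, and the square says that $\lambda_A$ is fully faithful.
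\end{proof}

\begin{proposition}\label{prop:complete}
The Segal $\cO$-space $LA$ is complete.
\end{proposition}
\begin{proof}
Fix $\eta\in\cO_0$ and put $I=t([1])$. By (S1) and (S2), $\Sd_I$ is the full subcategory of $(\Sd_{\eta})_{[1]/}$ on the surjections onto $[1]$. These are the joins $[k]\star[l]\to[0]\star[0]$. The two edges of $I$ come from the two maps $[0]\to[1]$. Composing with $\eta\actto I$ identifies lifts of these edges with squares in $\Sd_{\eta}\simeq\Dop$. The two subdivisions $\sigma_e$ are therefore the faces $[k]$ and $[l]$.

By \eqref{eq:L}, $LA(I)$ is the colimit of the bisimplicial space of those simplices in $A_{\eta}([k]\star[l])$ whose faces $[k]$ and $[l]$ lie in $\iota A_{\eta}$. In such a simplex, either all or none of the arrows from $[k]$ to $[l]$ are invertible. Hence $\iota A_{\eta}(-\star-)$ is a summand of this bisimplicial space, and its colimit is a union of components of $LA(I)$.

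The map $A(I)\to LA(I)$ is surjective. It preserves and reflects invertibility, because $A_{\eta}\to(LA)_{\eta}$ is fully faithful by Corollary~\ref{cor:ff}. The space of invertible arrows of $(LA)_{\eta}$ is therefore the colimit of our summand, and its source map is
\[
\colim_{[k],[l]}\iota A_{\eta}([k]\star[l])\to\colim_{[k]}\iota A_{\eta}([k])=LA(\eta).
\]
For fixed $k$, the augmented simplicial space $\iota A_{\eta}([k]\star-)\to\iota A_{\eta}([k])$ has an extra degeneracy. The displayed map is thus an equivalence. So is its section given by identity arrows, which is the completeness condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Apply the preceding results to the pattern $\cE$ of Observation~\ref{obs:yoneda}, in the larger universe. Suppose that $A$ lies in $\Algd_{\cO}(\cV)$. The spaces $|\iota A_{\eta}|$ are small, because $\cV$ is locally small. Since $\lambda_A$ is fully faithful and surjective on objects, every presheaf $LA(C,\overline x)$ is equivalent to some $A(C,x)$, and so it is representable. Thus $L$ and $\lambda$ restrict to $\Algd_{\cO}(\cV)$.

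For $f\colon A\to B$ we have $Lf\circ\lambda_A\simeq\lambda_B\circ f$. Both $\lambda_A$ and $\lambda_B$ are fully faithful and surjective on objects. Hence $f$ is fully faithful and essentially surjective if and only if $Lf$ is.

A fully faithful and essentially surjective map of complete Segal spaces is an equivalence \cite[Proposition 7.6]{Rezk}. Such a map of complete algebroids is therefore a cartesian map over an equivalence, and so it is an equivalence. By Proposition~\ref{prop:complete}, $L$ inverts exactly the stated morphisms. Moreover, $\lambda_A$ is an equivalence exactly when $A$ is complete.

In particular, $L\lambda_A$ and $\lambda_{LA}$ are equivalences for all $A$. By \cite[Proposition 5.2.7.4]{HTT}, this makes $L$ left adjoint to the inclusion of its essential image, with unit $\lambda$.
\end{proof}

\begin{corollary}\label{cor:itercompl}
Assume that $\cV$ has locally small values.
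\begin{enumerate}[(i)]
\item Let $\cO$ be enrichable, let $\cP$ have a subdivision structure, and let $\cV$ be $\cO\wr\cP$-monoidal. Then $\Algdc_{\cP}(\cV)$ is an $\cO$-monoidal localization of $\Algd_{\cP}(\cV)$, and $\Algd_{\cO}(\Algdc_{\cP}(\cV))$ is reflective in $\Algd_{\cO\wr\cP}(\cV)$.
\item Let $\cO^1,\dots,\cO^n$ have subdivision structures, and let $\cV$ be monoidal over $\mathcal W=(\cdots(\cO^1\wr\cO^2)\cdots)\wr\cO^n$. Then $\Algdc_{\cO^1}(\cdots\Algdc_{\cO^n}(\cV)\cdots)$ is reflective in $\Algd_{\mathcal W}(\cV)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By their explicit description, the tensor products of Construction~\ref{con:tensor} preserve maps that are fully faithful and surjective on objects. They therefore send tuples of units $\lambda$ to $L$-equivalences. By two-out-of-three, they preserve all $L$-equivalences. As in \cite[Proposition 2.2.1.9]{HA}, the complete objects then form an $\cO$-monoidal $\infty$-category, whose inclusion has an $\cO$-monoidal left adjoint relative to $\cO$.

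Composing with this adjunction gives a reflection on $\cO_X$-algebras for each $X$. The local objects are stable under cartesian transport, so these are also reflections in the $\infty$-category of algebroids. Theorem~\ref{thm:wreath} now gives (i), and (ii) follows by induction on $n$.
\end{proof}

\begin{warning}\label{warn}
Theorem~\ref{thm:completion} has no analogue for arbitrary enrichable patterns. The Segal spaces for $\Delta^{\op,\xint}$ are pairs $(X,A\colon X\times X\to\cS)$. Suppose these admitted a reflection $L$ with fully faithful units that inverts all fully faithful maps that are surjective on objects.

Let $A$ have one object, with value $\{1,2,3\}$. For $m=1,2$, let $A_m$ have space of objects $B\Sigma_3$, with the $m$th factor of $\Sigma_3\times\Sigma_3$ permuting $\{1,2,3\}$ and the other acting trivially. Then $L$ inverts $A\to A_m$, so there are fully faithful maps $A_m\to LA$ under $A$. Let $H$ be the fundamental group of the space of objects of $LA$ at the image of $A$. Both factors of $H\times H$ then act on $\{1,2,3\}$ through surjections onto $\Sigma_3$. This is impossible, since the two actions commute.
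\end{warning}

\section{Examples}\label{sec:ex}

\subsection{Enriched modular $\infty$-operads and their relatives}\label{subsec:graphs}

Here we apply Theorem~\ref{thm:completion} to categories of graphs, with the enrichable pattern structures of \cite[\S\S 3.1--3.3, 3.6]{CH}.

\begin{theorem}\label{thm:graphs}
The opposites of the following categories have subdivision structures:
\begin{itemize}
\item the category $\bU$ of undirected connected graphs (modular $\infty$-operads), and its full subcategories of trees, of trees with nonempty boundary (cyclic $\infty$-operads), and of linear graphs;
\item the category $\bO$ of directed connected graphs (wheeled $\infty$-properads), and its full subcategories of simply connected graphs ($\infty$-dioperads), $\Omega$ and $\Delta$;
\item the category $\Gamma$ of acyclic directed connected graphs ($\infty$-properads).
\end{itemize}
Hence Theorem~\ref{thm:completion} applies to all of them.
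\end{theorem}

We start with $\bU$, and in this section we write maps in the direction of $\bU$ rather than $\bU^{\op}$. An \emph{arc} is an oriented edge. By \cite[Definition 1.31]{HRY}, a map $\phi\colon H\to G$ consists of a map on arcs commuting with reversal and, for each vertex $v$ of $H$, an isomorphism class $\phi(v)$ of embeddings into $G$. These must satisfy:
\begin{enumerate}[(i)]
\item the $\phi(v)$ have pairwise disjoint sets of vertices;
\item the arcs pointing away from $v$ map bijectively to the boundary of $\phi(v)$;
\item if $H$ has empty boundary, then some $\phi(v)$ is not an edge.
\end{enumerate}
The map factors as an active map to the substituted graph $H\{\phi(v)\}$, followed by an embedding. An embedding can identify two edges only if they are legs attached at opposite ends of their common image \cite[Lemma 1.22]{HRY}.

\begin{definition}
A \emph{subdivision} in $\bU$ is, up to isomorphism, a map $G'\to G$ where $G'$ is obtained by inserting $k_e\geq0$ new bivalent vertices on each edge $e$. The map fixes the old vertices and sends each new vertex to its edge. If $e$ is oriented, the edges of the string over $e$ form the ordered set $[k_e]$.
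\end{definition}

\begin{construction}
Let $\phi\colon H\to G$ be a map. Orient the edges of $G$ arbitrarily, and pull the orientations back to $H$. Call a vertex $v$ of $H$ \emph{collapsed} if $\phi(v)$ is an edge. By (ii), such a vertex has one incoming and one outgoing edge. By (iii) and connectedness, there is no cycle of collapsed vertices.

The edges in $\phi^{-1}(e)$ thus form directed chains joined at collapsed vertices, and distinct chains become distinct edges of $H\{\phi(v)\}$. So there are at most two chains. If there are two, one runs from a vertex to a loose end, and the other from a loose end to a vertex. We order $\phi^{-1}(e)$ along the chains, putting the former chain first. If $e$ is the image of an internal edge of some $\phi(v)$, then $\phi^{-1}(e)$ is empty.
\end{construction}

\begin{lemma}\label{lem:lifts}
Let $H'\to H$ and $G'\to G$ be subdivisions, with strings $[l_d]$ and $[k_e]$. Taking the effect on edges gives a bijection between maps $\phi'\colon H'\to G'$ over $\phi$ and families of order-preserving maps
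\[
f_e\colon[l_{d_1}]\star\dots\star[l_{d_r}]\to[k_e],\qquad\phi^{-1}(e)=\{d_1<\dots<d_r\},
\]
indexed by the edges $e$ of $G$.
\end{lemma}
\begin{proof}
A map on arcs over $\phi$ is the same as a family of maps of sets $f_e$. We determine when it extends to the vertices $w$ of $H'$.

If $w$ is new or collapsed, then $\phi'(w)$ must lie over an edge $e$. It is therefore an interval in the string over $e$. By (ii) this interval is determined by $f_e$, and it exists exactly when $f_e$ weakly increases across $w$.

For any other $w$, erasing the new vertices of $\phi'(w)$ must give $\phi(w)$. So $\phi'(w)$ consists of the vertices of $\phi(w)$, the whole strings over its internal edges, and a segment of a string for each leg. Each segment starts at the end where the leg is attached. By (ii), it stops at the image of the corresponding edge at $w$. Thus $\phi'(w)$ is again determined.

Condition (iii) is inherited from $\phi$. The only remaining requirement is that no new vertex of $G'$ is used twice, whether within one $\phi'(w)$ or by two of them. If $\phi^{-1}(e)$ has at most one chain, this is automatic on the string over $e$. If it has two, the intervals and segments above fill out $[0,a]$ and $[b,k_e]$, where $a$ is the last value of $f_e$ on the first chain and $b$ is its first value on the second. These share no vertex exactly when $a\leq b$. Together, the conditions say that each $f_e$ is order-preserving.
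\end{proof}

\begin{lemma}\label{lem:J}
Let $\cJ(r,k)$ be the category of $r$-tuples $([l_1],\dots,[l_r])$ in $\Delta$ equipped with an order-preserving map $[l_1]\star\dots\star[l_r]\to[k]$. Then $\cJ(r,k)$ is weakly contractible for all $r,k\geq0$.
\end{lemma}
\begin{proof}
For $r=0$ it is a point. For $r>0$, restriction to $[l_r]$ is a cartesian fibration $\cJ(r,k)\to\Delta_{/[k]}$ whose fibre at $f$ is $\cJ(r-1,f(0))$. The fibres are weakly contractible by induction, and the base has a terminal object. The claim follows from Quillen's Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
For $\bU^{\op}$, the fibre over $\ang0$ is $BC_2$, and $\Ed(G)$ is the set of edges of $G$. Axioms (S1) and (S4) are immediate from the definition of subdivisions.

Lemma~\ref{lem:lifts} for $\phi=\id_G$ gives $\Sd_G\simeq\prod_e\Dop$. When $G$ is an edge, $t$ is the usual functor to linear graphs. The edges and stars embedded in a linear graph form the same zigzag as in $\Delta$, and the subdivisions among these maps are the surjections. This gives (S2).

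When $\phi$ is the inclusion of an edge $e$, Lemma~\ref{lem:lifts} identifies $\Lift(\sigma,e)^{\op}$ with $\Delta_{/[k_e]}$. So the string over $e$ is the required initial lift. In general, the lemma gives
\[
\Lift(\sigma,\phi)^{\op}\simeq\prod_e\cJ(\#\phi^{-1}(e),k_e),
\]
which is weakly contractible by Lemma~\ref{lem:J}. This proves (S3). For (S5), orient the legs of a star away from its vertex.

The functor $\bO\to\bU$ is the discrete fibration of the orientation presheaf \cite{Hackney}. Subdivisions and lifts in $\bO$ are thus the same as for the underlying undirected graphs, and the axioms carry over. The listed full subcategories are subpatterns closed under subdivision, so they inherit the axioms.

Finally, $\Gamma$ is the subcategory of $\bO$ consisting of the acyclic graphs and the maps $\phi$ whose image $K=H\{\phi(v)\}$ is a convex subgraph of $G$; see \cite{Hackney,ChuHackney}. Convexity means that $K\to G$ is injective and that no directed path leaves $K$ and returns to it. Subdivisions of acyclic graphs, and the inclusions of their strings, lie in $\Gamma$. It remains to see that every lift $\phi'$ in $\bO$ of a map $\phi$ of $\Gamma$ has convex image $K'$.

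If $K$ is an edge, then $K'$ is an interval in a string, and this is convex by acyclicity. Otherwise, $K'$ is obtained from $K$ by subdividing its internal edges and prolonging its legs along distinct strings. Then $K'\to G'$ is injective, and a directed path leaving and re-entering $K'$ would project to such a path for $K$. So $K'$ is convex.
\end{proof}

\subsection{Enriched $(\infty,n)$-categories}\label{subsec:theta}

We finish with the comparisons proposed in \cite[\S 3.5]{CH}. Recall that $\Theta_1^{\op}=\Dop$ and $\Theta_n^{\op}=\Dop\wr\Theta_{n-1}^{\op}$.

\begin{observation}
For enrichable patterns that are ordinary categories, both $\cO\wr(\cP\wr\cR)$ and $(\cO\wr\cP)\wr\cR$ have as objects the families $(O,(P_i),(R_{ij}))$. They have the same morphisms and the same enrichable pattern structure. By induction, $\Theta_n^{\op}\cong\Theta_{n-1}^{\op}\wr\Dop$.

By Corollary~\ref{cor:mon} and additivity \cite[Theorem 5.1.2.2]{HA}, monoidal $\infty$-categories over $\Theta_n^{\op}$ and over $\Delta^{n,\op}$ are both the same as $E_n$-monoidal $\infty$-categories.
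\end{observation}

\begin{corollary}
For every $E_n$-monoidal $\infty$-category $\cV$ we have
\[
\Algd_{\Theta_n^{\op}}(\cV)\simeq\Algd_{\Dop}(\cdots\Algd_{\Dop}(\cV)\cdots),
\]
with $n$ iterations on the right. If $\cV$ is locally small, then the $\infty$-category
\[
\Cat^{\cV}_{(\infty,n)}=\Algdc_{\Dop}(\cdots\Algdc_{\Dop}(\cV)\cdots)
\]
of enriched $(\infty,n)$-categories of \cite{GH} is reflective in $\Algd_{\Theta_n^{\op}}(\cV)$. The reflection inverts a morphism exactly when the induced functor of $\infty$-categories enriched in $\Cat^{\cV}_{(\infty,n-1)}$ is fully faithful and essentially surjective.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:wreath} gives $\Algd_{\Theta_n^{\op}}(\cV)\simeq\Algd_{\Theta_{n-1}^{\op}}(\Algd_{\Dop}(\cV))$, so the first claim follows by induction. The second is Corollary~\ref{cor:itercompl}(ii). The reflection constructed there is a reflection onto $\Algd_{\Dop}(\Cat^{\cV}_{(\infty,n-1)})$ followed by completion, where $\Cat^{\cV}_{(\infty,0)}=\cV$. The last claim thus follows from Theorem~\ref{thm:completion}.
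\end{proof}

Define $\delta_n\colon\Delta^{n,\op}\to\Theta_n^{\op}$ by $\delta_1=\id$ and $\delta_n=(\Dop\wr\delta_{n-1})\circ\delta$. Call a functor $Y\colon\Delta^{n,\op}\to\cS$ \emph{globular} if
\[
Y([m_1],\dots,[m_{k-1}],[0],-,\dots,-)
\]
is constant for all $k<n$ and all $m_1,\dots,m_{k-1}$. These objects lie over $\ang0$. For an algebroid $(Y,\cV,A)$, globularity is therefore a condition on the underlying Segal space.

\begin{corollary}
For every $E_n$-monoidal $\infty$-category $\cV$, restriction along $\delta_n$ identifies $\Algd_{\Theta_n^{\op}}(\cV)$ with the full subcategory of globular objects in $\Algd_{\Delta^{n,\op}}(\cV)$.
\end{corollary}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By the inductive hypothesis and Observation~\ref{obs:nat}, restriction along $\Dop\wr\delta_{n-1}$ is fully faithful on algebroids. Its image consists of the $\Dop\wr\Delta^{n-1,\op}$-algebroids for which $\widetilde Y((x,y)(-))$ is globular for all objects $x,y$.

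The category $\Delta^{n-1,\op}$ has an initial object, and its elementary slices are products of zigzags. So Theorem~\ref{thm:product} applies. It identifies $\Dop\wr\Delta^{n-1,\op}$-algebroids with those $\Delta^{n,\op}$-algebroids for which $Y([0],-)$ is constant, say at $X$. For such $Y$, the fibres of $Y([m],-)\to X^{m+1}$ are the products $\prod_{a=1}^{m}\widetilde Y((x_{a-1},x_a)(-))$. A map over $X^{m+1}$ is an equivalence exactly when it is one on every fibre. Hence $Y$ is globular if and only if all the $\widetilde Y((x,y)(-))$ are.
\end{proof}

\end{document}
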